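\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wB}{\widetilde B}
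\newcommand{\wK}{\widetilde K}
\newcommand{\hc}{{\rm h.c.}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title[Focusing 2D bosons up to the Gross--Pitaevskii scaling]{Norm approximation for focusing Bose gases in two dimensions: from polynomial to Gross--Pitaevskii scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ bosons in $\R^2$ with the pair potential $(N-1)^{-1}R^2w(R(x-y))$, where $w$ may have any sign and any size. We prove that the Hartree and Bogoliubov equations approximate the many-body evolution in norm, up to the blow-up time of the nonlinear Schr\"odinger equation, whenever $\log R=o(\sqrt N)$. This includes $R=N^\beta$ for all $\beta>0$. For a pure condensate, $\int w\neq0$ and short times, the error is exactly of order $\log R/\sqrt N$, so the condition is sharp. After an explicit renormalization of the coupling constant, the approximation holds with error $O(N^{-1/2})$ even for $\log R\sim\gamma N$, provided that $\gamma$ lies below the value at which the renormalized coupling diverges. The proofs use space-time estimates in place of energetic stability.
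\end{abstract}

\maketitle

\section{Introduction}

A Bose gas at very low temperature condenses: nearly all of its particles share one orbital. If the particles attract each other, the condensate can collapse, and the conserved energy no longer controls the motion. We ask for which interactions the condensate and its fluctuations still obey the usual effective equations in two space dimensions.

Let $\gH=L^2(\R^2)$, and let $\gH^N$ be its $N$-th symmetric tensor power. We study
\begin{equation}\label{eq:Schr}
i\partial_t\Psi_N(t)=H_N\Psi_N(t),\qquad H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1{N-1}\sum_{j<k}w_N(x_j-x_k)
\end{equation}
on $\gH^N$, where
$$w_N(x)=R^2w(Rx),\qquad R=R_N\to\infty,\qquad L:=\log R .$$
The traditional choice is $R=N^\beta$. In two dimensions the strength of the two-body correlations is measured by $L/N$, so it is natural to allow exponential growth of $R$ as well. We call $L\sim N$ the Gross--Pitaevskii regime.

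To leading order, the condensate should solve the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
i\partial_t\varphi=-\Delta\varphi+g|\varphi|^2\varphi .
\end{equation}
For repulsive interactions this was derived by Kirkpatrick, Schlein and Staffilani \cite{KSS}, and by Jeblick, Leopold and Pickl \cite{JLP}, who also treat potentials $e^{2N}V(e^Nx)$ with $V\ge0$. The first results for attractive interactions are due to Chen and Holmer \cite{CH} and to Jeblick and Pickl \cite{JP}. They require the stability condition $\int w_-<a^*$, where $a^*$ is the critical mass of the focusing NLS.

An approximation of $\Psi_N(t)$ in norm must also describe the particles outside the condensate. Lewin, Nam and Schlein \cite{LNS} obtained one for fixed $R$ from Bogoliubov's quadratic Hamiltonian. For the three-dimensional repulsive gas in the Gross--Pitaevskii regime, see \cite{COS}. For \eqref{eq:Schr} with attractive $w$, three results are known. Each assumes that the initial excitations have bounded number and kinetic energy, and bounds the squared error by $C_tN^{-\alpha}$.
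\begin{itemize}
\item Nam and Napi\'orkowski \cite{NN} assume stability and treat $0<\beta<1$, with $\alpha<(1-\beta)/3$.
\item Bo{\ss}mann, Dietze and Nam \cite{BDN} remove the stability condition. They treat compactly supported $w$ and $0<\beta<3/2$, up to the blow-up time, with $\alpha<\min(1/4,(3-2\beta)/8)$.
\item Reichmann \cite{Rei} assumes stability and spatially localized data, and uses the energy bound of Junge and Visconti \cite{JV}. He treats all $\beta>0$ with $\alpha<1/3$, and $L=N^{\beta'}$ for $\beta'<1/4$ with $\alpha<\min(1/2-2\beta',1/3-7\beta'/6)$. He also allows external potentials and some unbounded $w$, which we do not consider.
\end{itemize}

We show that no stability, localization or kinetic energy assumption is needed for this approximation, and that it is valid for $L=o(\sqrt N)$. In particular we obtain all $\beta>0$ with $\alpha<1/3$, and all $\beta'<1/2$ with $\alpha<\min(1/3,1-2\beta')$. We prove that the approximation fails for larger $L$. We then show that multiplying $w_N$ by one explicit scalar in the effective equations restores it, up to and including the Gross--Pitaevskii regime.

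We never use a lower bound on $H_N$. Instead we estimate the wave function at pair collisions in $L^2$ of space and time. The equation bounds the collision amplitude in the sector of $n$ excitations by the \emph{square root} of the amplitudes in the next two sectors. Iteration over $n$ therefore removes any influence of the highly excited sectors, where the system may be unstable.

Several of our tools are classical. Kato smoothing \cite{Kato} was applied to mean-field limits in \cite{FKS,GMM}. The splitting of a many-body resolvent according to pairs is used in \cite{IO} for weak potentials in dimensions at least three. It is used in \cite{DFT,GQT} for two-dimensional contact interactions at negative energies, whereas we need bounds that are uniform up to the positive axis. The logarithmic rank-one part of the two-body resolvent is familiar from \cite{Simon}. We also use a pair kernel in the spirit of \cite{GMM,BOS}, the dyadic decomposition of \cite{CK}, and a Duhamel expansion around the Bogoliubov flow, as in \cite{BPPS}.

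\section{Main results}

We always assume that
$$w\in L^1(\R^2)\cap L^\infty(\R^2),\qquad w(x)=w(-x)\in\R ,$$
and we put $b=\int w$. We fix $u_0\in H^4(\R^2)$ with $\|u_0\|_{L^2}=1$. Let $T_{\max}(g)\in(0,\infty]$ be the lifespan of the $H^1$ solution of \eqref{eq:NLS} with $\varphi(0)=u_0$. It is infinite if $g>-a^*$ \cite{Wei}.

\subsection*{Hartree equation}
Given a coupling factor $\vt>0$, let $u$ solve
\begin{equation}\label{eq:Hartree}
i\partial_tu=h_0u,\qquad h_0=-\Delta+\vt\,w_N*|u|^2-\mu,\qquad u(0)=u_0,
\end{equation}
where $\mu(t)=\vt I(t)/2$ and $I(t)=\int|u|^2(w_N*|u|^2)$. We write $Q(t)=1-|u(t)\rangle\langle u(t)|$.

\subsection*{Bogoliubov equation}
Let $\cF=\bigoplus_{n\ge0}\gH^n$ be the Fock space, with creation and annihilation operators $a_x^*,a_x$, number operator $\cN$ and kinetic energy $\bK=\dG(-\Delta)$. Let $\cF_+(t)\subset\cF$ be the Fock space over $\{u(t)\}^\perp$. The excitations $\Phi(t)=(\psi_n(t))_{n\ge0}\in\cF_+(t)$ solve
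\begin{equation}\label{eq:Bog}
i\partial_t\Phi=\bH(t)\Phi,\qquad \bH=\dG(h)+\frac12\iint\big(K_2(x,y)a_x^*a_y^*+\hc\big)\dd x\dd y .
\end{equation}
Here $h=h_0+Q\wK_1Q$ and $K_2=(Q\otimes Q)\wK_2$, with
$$\wK_1(x,y)=\vt\,u(x)w_N(x-y)\overline{u(y)},\qquad \wK_2(x,y)=\vt\,u(x)w_N(x-y)u(y).$$
We define
$$
\Psi_N^\vt(t)=e^{-i\theta(t)}\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\psi_n(t),\qquad \theta(t)=(1-\vt)(N-1)\int_0^t\mu(s)\dd s,
$$
where $u^{\otimes k}\otimes_s\psi=(k!)^{-1/2}a^*(u)^k\psi$. For $\vt=1$ this is the approximation of \cite{LNS,NN,BDN,Rei}.

\subsection*{Main results}
Let $\Phi(0)\in\cF_+(0)$ be any unit vector, possibly depending on $N$. Let $\Psi_N(t)$ solve \eqref{eq:Schr} with
$$\Psi_N(0)=\sum_{n=0}^Nu_0^{\otimes(N-n)}\otimes_s\psi_n(0).$$
The constants below do not depend on $N$ or $\Phi(0)$.

\begin{theorem}[Norm approximation]\label{thm:1}
Assume that $L\le\sqrt N$ and $T<T_{\max}(b)$. For $N$ large and $t\in[0,T]$,
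\begin{equation}\label{eq:1a}
\|\Psi_N(t)-\Psi_N^1(t)\|\le C\Big(\frac L{\sqrt N}\Big)^{2s/5}\|(\cN+1)^s\Phi(0)\|,\qquad 0\le s\le\frac52 .
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{eq:1b}
\|\Psi_N(t)-\Psi_N^1(t)\|^2\le C_\delta N^\delta\Big(\frac1{N^{1/3}}+\frac{L^2}N\Big)\langle\Phi(0),(\cN+1)\Phi(0)\rangle .
\end{equation}
\end{theorem}

\begin{theorem}[Renormalized approximation]\label{thm:2}
Assume that $\int|w(x)|\log^2(2+|x|)\dd x<\infty$, that $L/N\to\gamma\in[0,\infty)$, and that $1+b\gamma/(4\pi)>0$. Put
$$\vt_N=\Big(1+\frac{bL}{4\pi(N-1)}\Big)^{-1},\qquad g=\frac b{1+b\gamma/(4\pi)} .$$
Let $T<T_{\max}(g)$, and assume that $\langle\Phi(0),\bK\Phi(0)\rangle\le N^q$ for some fixed $q$. For $N$ large and $t\in[0,T]$,
\begin{equation}\label{eq:2}
\|\Psi_N(t)-\Psi_N^{\vt_N}(t)\|\le CN^{-s/5}\|(\cN+1)^s\Phi(0)\|,\qquad 0\le s\le\frac52 .
\end{equation}
\end{theorem}

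\begin{theorem}[Optimality]\label{thm:3}
Let $w$ and $R$ be as in Theorem \ref{thm:2}, let $b\ne0$, and let $\Psi_N(0)=u_0^{\otimes N}$. For every sufficiently small $t>0$ there is $c_t>0$ such that, for $N$ large,
$$\inf_{\alpha\in\R}\|\Psi_N(t)-e^{i\alpha}\Psi_N^1(t)\|\ge c_t\min\Big(1,\frac L{\sqrt N}\Big).$$
\end{theorem}

\begin{remark}
Let us comment on the scope of these statements.
\begin{itemize}
\item[(1)] In the setting of Theorem \ref{thm:3}, the standard approximation is valid if and only if $L=o(\sqrt N)$. Its error is then exactly of order $L/\sqrt N$. For $R=N^\beta$ this is $N^{-1/2}\log N$, and the renormalization removes the logarithm.
\item[(2)] If $b\ge0$, Theorem \ref{thm:2} covers every $\gamma$. If $b<0$, it covers $\gamma<4\pi/|b|$, and $g$ takes every value in $(-\infty,b]$ on this range. So the limiting equation can blow up even when $\int w_-<a^*$.
\item[(3)] We prove nothing for $b<0$ and $\gamma\ge4\pi/|b|$. We also do not prove that the term $N^{-1/3}$ in \eqref{eq:1b} or the exponents in \eqref{eq:2} are optimal. We do not discuss one dimension, where \cite{NN} already covers all $\beta>0$.
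\end{itemize}
\end{remark}

Let $\gamma^{(1)}_{\Psi}=\Tr_{2\to N}|\Psi\rangle\langle\Psi|$ be the one-body density matrix.

\begin{corollary}[Convergence of the reduced density]\label{cor}
In Theorem \ref{thm:2}, assume also that $\langle\Phi(0),\cN\Phi(0)\rangle\le C$. Then $\gamma^{(1)}_{\Psi_N(t)}\to|\varphi(t)\rangle\langle\varphi(t)|$ in trace norm for all $0\le t<T_{\max}(g)$, where $\varphi$ solves \eqref{eq:NLS} with $\varphi(0)=u_0$. In particular, the NLS with coupling $\int w$ holds whenever $L=o(N)$.
\end{corollary}

\noindent{\bf Organization of the paper.} Sections \ref{sec:Hartree}, \ref{sec:free} and \ref{sec:Bog} contain estimates for the Hartree, free and Bogoliubov dynamics. Section \ref{sec:gen} gives the generator of the fluctuations in a convenient form. The main a priori estimate is in Section \ref{sec:apriori}. The theorems are proved in Sections \ref{sec:main}--\ref{sec:opt}.

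\medskip
\noindent{\bf Conventions.} We treat two regimes together:
\begin{itemize}
\item[(I)] that of Theorem \ref{thm:1}, where $\vt=1$ and we put $\eps=L/\sqrt N$;
\item[(II)] that of Theorem \ref{thm:2}, where $\vt=\vt_N$ and we put $\eps=1/\sqrt N$.
\end{itemize}
In both, $N^{-1/2}\le\eps\le1$ and $L\lesssim N$. Here $\lesssim$ hides a constant independent of $N$, and $N$ is always large. We put $W=\cN+1$ and $\1^{\le m}=\1(\cN\le m)$, and $\Theta_n$ is the $n$-particle component of $\Theta\in\cF$. The symbol $O(f(W))$ denotes an operator that changes the particle number by at most two and has norm $\lesssim f(n+1)$ on the $n$-particle sector.

\section{Hartree dynamics}\label{sec:Hartree}

The following uniform bounds are close to those in \cite{NN,BDN}.

\begin{lemma}\label{lem:Hartree}
Let $\vt$ be bounded in $N$, with $\vt b\to g$, and let $T<T_{\max}(g)$. There is a compact interval $J$, containing $[0,T]$ in its interior, such that for $N$ large
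$$\sup_{t\in J}\big(\|u(t)\|_{H^4}+\|\partial_tu(t)\|_{H^2}\big)\lesssim1 .$$
Moreover, $e^{-i\int_0^t\mu}u\to\varphi$ in $C(J;H^2)$.
\end{lemma}

\begin{proof}
An $H^2$ solution of \eqref{eq:NLS} stays in $H^2$ as long as its $H^1$ norm is bounded \cite{BG}. Hence $\varphi\in C(J;H^2)$ for a suitable $J$. We remove $\mu$ from \eqref{eq:Hartree} by the stated phase, and put $\mathfrak n(f)=(w_N*|f|^2)f$.

Since $H^2$ is an algebra and $\|w_N\|_1=\|w\|_1$, the map $\mathfrak n$ is Lipschitz on bounded subsets of $H^2$, uniformly in $N$. The set $\{|\varphi(t)|^2:t\in J\}$ is compact in $H^2$, so $\vt\mathfrak n(\varphi)\to g|\varphi|^2\varphi$ in $C(J;H^2)$. Duhamel's formula, Gronwall's lemma and a continuity argument show that $u$ exists on $J$ and converges to $\varphi$ in $C(J;H^2)$.

The product estimate $\|\mathfrak n(f)\|_{H^4}\lesssim\|f\|_\infty^2\|f\|_{H^4}$ and Gronwall's lemma now give the $H^4$ bound. The equation then bounds $\partial_tu$.
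\end{proof}

In particular, $u$, $\nabla u$, $\Delta u$ and $\partial_tu$ are bounded in $L^2\cap L^\infty$. We extend $u$ continuously to $t\in\R$ by making it constant on each side of $J$.

\section{Free dynamics}\label{sec:free}

Put $\lambda=(N-1)^{-1}$ and write $\lambda w_N=\sigma v^2$, with $v\ge0$ and $\sigma\in\{\pm1\}$ even. Thus $\|v\|_2^2\lesssim\lambda$. For a pair $(x,y)$ we use the coordinates $r=x-y$ and $X=(x+y)/2$, so that $\Delta_x+\Delta_y=2\Delta_r+\frac12\Delta_X$. The functions $v$ and $\sigma$ are evaluated at $r$, and $u_r(t,X)=u(t,x)u(t,y)$.

We define three operators from $\cF$ to the pair space $L^2_{\rm sym}(\R^2\times\R^2)\otimes\cF$:
$$
B_2=\frac v{\sqrt2}\,a_xa_y,\qquad B_1=\sqrt{\frac{N-1}2}\,v\,\big(u(x)a_y+u(y)a_x\big),\qquad B_0=\frac{N-1}{\sqrt2}\,v\,u(x)u(y).
$$
On the pair space, $\cN$ and $\bK$ act on the factor $\cF$, whose particles we call spectators. We write $\xi_j$ for the component of $\xi$ with $j$ spectators. We have
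$$\|B_0\|\lesssim\sqrt N,\qquad B_1=O(W^{1/2}),\qquad B_2=O(RWN^{-1/2}).$$
Our aim is to remove the factor $R$ by integrating in time. We begin with the two-body problem. For $z\notin[0,\infty)$ with $|z|\ge1$, define on $L^2(\R^2_r)$
$$D(z)=v(z+2\Delta_r)^{-1}v,\qquad A(z)=(1-\vt)\sigma+\vt D(z).$$
Note that $A(z)^*=A(\bar z)$. We will also substitute for $z$ a normal operator that acts on other variables and has its spectrum in this set.

\begin{lemma}[Two-body estimates]\label{lem:2body}
Uniformly in $z$ we have
$$\|D(z)\|\lesssim\lambda L,\qquad \|(\sigma-D(z))^{-1}\|+\|A(z)\|\lesssim1 .$$
In regime {\rm(II)}, let $z$ act on a Hilbert space $\mathcal X$. Let $\phi:\R^2\to\mathcal X$ satisfy $\|\phi(r)-\phi(r')\|\le\alpha\min(1,\Omega|r-r'|)$, where $\Omega\ge2$. Then
\begin{equation}\label{eq:cancel}
\|A(z)\sigma v\phi\|\lesssim\lambda^{3/2}\Big(\alpha\log\Omega+\sup_r\|\log(2+|z|)\phi(r)\|\Big).
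\end{equation}
\end{lemma}

\begin{proof}
The kernel of $(z+2\Delta)^{-1}$ is $-(4\pi)^{-1}{\rm K}_0(\sqrt{-z/2}\,|r-r'|)$. The Bessel function satisfies ${\rm K}_0(s)=\log_+(1/|s|)+O(1)$ uniformly for $\Re s>0$. Put $\ell=\log_+(R|z|^{-1/2})$, so that
$$0\le\ell\le L,\qquad L-\ell\le\tfrac12\log|z|.$$
At the above argument,
$$|{\rm K}_0|\lesssim L+\log_+\frac1{R|r-r'|},\qquad |{\rm K}_0-\ell|\lesssim1+\big|\log(R|r-r'|)\big| .$$
We rescale by $R$ and take Hilbert--Schmidt norms. The first bound gives $\|D(z)\|\lesssim\lambda L$, which settles regime (I). In regime (II), the second bound and the moment condition on $w$ give
$$D(z)=-\frac\ell{4\pi}|v\rangle\langle v|+D',\qquad\|D'\|\lesssim\lambda .$$
Since $\langle v,\sigma v\rangle=\lambda b$,
$$\Big(\sigma+\frac\ell{4\pi}|v\rangle\langle v|\Big)^{-1}=\sigma-\frac{\ell}{4\pi+\lambda b\ell}|\sigma v\rangle\langle\sigma v| .$$
This is uniformly bounded, because $\lambda\ell\lesssim1$ and $4\pi+\lambda b\ell\ge\min(4\pi,4\pi+\lambda bL)\gtrsim1$. Hence $(\sigma-D(z))^{-1}$ is uniformly bounded too.

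Finally, $1-\vt=\vt\lambda bL/(4\pi)$, and therefore
$$
A(z)\sigma v\phi=\frac{\vt\lambda}{4\pi}v(r)\int w_N(r')\Big[L\big(\phi(r)-\phi(r')\big)+(L-\ell)\phi(r')\Big]\dd r'+\vt D'\sigma v\phi .
$$
The last two terms are bounded by the second term of \eqref{eq:cancel}. For the first we use $L\min(1,s/R)\lesssim\log(2+s)$ for $s\ge0$. Its squared norm is then at most
$$C\lambda^3\alpha^2\iint|w(r)||w(r')|\log^2(2+\Omega|r-r'|)\dd r\dd r'\lesssim\lambda^3\alpha^2\log^2\Omega.\qedhere$$
\end{proof}

From now on, the norm of a function of time is taken in $L^2(\R_t)$, unless a time or an interval is specified. Consider the self-adjoint operators
$$\cS=i\partial_t-\bK\quad\text{on }L^2(\R_t;\cF),\qquad \cD=i\partial_t+\tfrac12\Delta_X-\bK\quad\text{on }L^2(\R_t\times\R^2_X;\cF).$$

\begin{lemma}[Smoothing]\label{lem:smooth}
For $\psi\in L^2(\R^4)$,
\begin{equation}\label{eq:Kato}
\|ve^{it(\Delta_x+\Delta_y)}\psi\|\lesssim N^{-1/2}\|\psi\| .
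\end{equation}
For $\kappa\ge1$ and $a>1/2$, on the sector of $n\ge2$ particles,
\begin{gather}
\big\|B_2|\cS+i\kappa|^{-a}\big\|\lesssim nN^{-1/2}\kappa^{1/2-a},\label{eq:Kato2}\\
B_2(\cS+i\kappa)^{-1}B_2^*=D(\cD+i\kappa)+D_{\rm off},\qquad\|D_{\rm off}\|\lesssim n^2/N .\label{eq:off}
\end{gather}
\end{lemma}

\begin{proof}
\textit{Step 1: smoothing.} Let $p$ be the momentum conjugate to $r$, and use polar coordinates with $s=|p|^2$. Then $\dd p=\frac12\dd s\dd\theta$. Plancherel's theorem in $s$ gives $\sup_r\int|e^{2it\Delta}f(r)|^2\dd t\lesssim\|f\|^2$, which implies \eqref{eq:Kato}. The same change of variables gives
$$\|vf(-2\Delta_r)\|_{\rm HS}\lesssim\lambda^{1/2}\|f\|_{L^2(\R)}.$$
On $\gH^n$ we have $B_2=\binom n2^{1/2}v_{12}$, where $v_{kl}=v(x_k-x_l)$. A Fourier transform in all variables other than $r$ now gives \eqref{eq:Kato2}.

\textit{Step 2: reduction of \eqref{eq:off}.} We have
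$$B_2(\cS+i\kappa)^{-1}B_2^*\xi=\sum_{k<l}v_{12}(\cS+i\kappa)^{-1}v_{kl}\xi^{(kl)},$$
where $\xi^{(kl)}$ is $\xi$ with the pair placed at $x_k,x_l$. The term $(k,l)=(1,2)$ is $D(\cD+i\kappa)\xi$. By symmetry it remains to show, on $L^2(\R^{2n})$ and uniformly in $z\notin\R$, that
\begin{equation}\label{eq:off2}
\|v_{12}(z-\bK)^{-1}v_{13}\|+\|v_{12}(z-\bK)^{-1}v_{34}\|\lesssim\lambda .
\end{equation}
Let $\psi_r(x_2,\dots,x_n)=\psi(x_2+r,x_2,\dots,x_n)$. Then $\int v(r)\|\psi_r\|\dd r\lesssim\lambda^{1/2}\|\psi\|$, and
$$\widehat{v_{12}\psi}(p_1,\dots,p_n)=c\int v(r)e^{-ir\cdot p_1}\widehat{\psi_r}(p_1+p_2,p_3,\dots,p_n)\dd r .$$
We insert this formula, and its analogue for the second pair, in the matrix elements of \eqref{eq:off2}. We then fix the two relative positions.

For the pairs $(12),(13)$, put $P=p_1+p_2+p_3$, $p=p_2-P/3$ and $q=p_3-P/3$. Then $p_1^2+p_2^2+p_3^2=P^2/3+2(p^2+q^2+p\cdot q)$. For the pairs $(12),(34)$, put $p=(p_1-p_2)/2$ and $q=(p_3-p_4)/2$. In both cases we fix all remaining momenta. One function then depends only on $q$, the other only on $p$, and the phases factorize. So it suffices to bound the kernels
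$$(p^2+q^2+p\cdot q-z)^{-1}\qquad\text{and}\qquad(p^2+q^2-z)^{-1}$$
as operators on $L^2(\R^2)$, uniformly in $z\notin\R$.

\textit{Step 3: the two kernels.} Put $s=p^2$ and $s'=q^2$. The second kernel acts only on radial functions, where it is a multiple of $(s+s'-z)^{-1}$ on $L^2(\R_+)$. Up to a reflection, this is convolution with a function whose Fourier transform is bounded uniformly in $z$.

The first kernel is rotation invariant. In the channel of angular momentum $l$, a residue computation gives
$$\bigg|\int_0^{2\pi}\frac{e^{il\theta}\dd\theta}{s+s'-z+\sqrt{ss'}\cos\theta}\bigg|\le2\pi|Y|^{-1/2},\qquad Y=(s+s'-z)^2-ss' .$$
We show that the kernel $|Y|^{-1/2}$ is bounded on $L^2(\R_+)$. By scaling, let $|z|=1$. Where $s+s'\ge4$ we have $|Y|\ge\frac5{16}(s+s')^2$, and Hilbert's inequality applies.

The derivatives $\partial_sY=2s+s'-2z$ and $\partial_{s'}Y=s+2s'-2z$ vanish together only at $s=s'=2z/3$, where $Y=-z^2/3\ne0$. By compactness there is $c>0$, independent of $z$, such that the set $\{s+s'\le4\}$ is covered by
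$$\{|Y|\ge c\},\qquad\{|\partial_sY|\ge c\},\qquad\{|\partial_{s'}Y|\ge c\}.$$
On the first set the kernel is bounded, and the last two are exchanged by symmetry. On the second set, write $Y=(s-s_1)(s-s_2)$ with $s_i=s_i(s')\in\mathbb C$. Then $|Y|\ge\frac c2\min_i|s-s_i|$, so $\int|Y|^{-3/4}\dd s\lesssim1$ over this set. Also $\int_0^4|Y|^{-1/4}\dd s'\lesssim1$, since $Y$ is a monic quadratic in $s'$. The Schur test with the splitting $|Y|^{-1/2}=|Y|^{-3/8}|Y|^{-1/8}$ completes the proof.
\end{proof}

The next lemma is where the value of $\vt_N$ enters. Put $\omega_\kappa=1$ in regime (I) and $\omega_\kappa=|\cS+i\kappa|^{1/4}$ in regime (II).

\begin{lemma}\label{lem:B0}
For $\kappa\ge1$ we have $\|A(\cD\pm i\kappa)\sigma B_0\Theta\|\lesssim\eps\|\omega_\kappa\Theta\|$.
\end{lemma}

\begin{proof}
In regime (I), $\|A\|\,\|B_0\|\lesssim\lambda L\sqrt N\lesssim\eps$. In regime (II) we apply \eqref{eq:cancel} to $\phi(r)=u_r\Theta$, with $\Omega=2$ and $\alpha=C\|\Theta\|$. We have
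$$(\cD+i\kappa)(u_r\Theta)=u_r(\cS+i\kappa)\Theta+\big((i\partial_t+\tfrac12\Delta_X)u_r\big)\Theta .$$
By Lemma \ref{lem:Hartree}, $\||\cD+i\kappa|^au_r\Theta\|\lesssim\||\cS+i\kappa|^a\Theta\|$ holds for $a=0$ and $a=1$, uniformly in $r$. By interpolation it holds for $a=1/4$. Since $\log(2+|z|)\lesssim|z|^{1/4}$ and $N\lambda^{3/2}\lesssim\eps$, the claim follows.
\end{proof}

\section{Bogoliubov dynamics}\label{sec:Bog}

For fixed $N$, equation \eqref{eq:Bog} has a unitary propagator $\bU(t,s)$ on $\cF$. It maps $\cF_+(s)$ onto $\cF_+(t)$ and preserves the form domain of $\bK+\cN$ \cite{LNS}. It also preserves the domains of the powers of $\cN$, since $\bH-\bK$ is $O(W)$ with an $N$-dependent constant. We need bounds that are uniform in $N$. For $m\ge1$ put $W_m=1+\cN/m$.

\begin{lemma}\label{lem:Bog}
Let $s\in J$, $a\in\R$, $m\ge1$ and $\Phi(t)=\bU(t,s)\Phi(s)\in\cF$. Uniformly in $s$, $m$ and $t\in J$,
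\begin{align}
\|W_m^a\Phi(t)\|&\lesssim\|W_m^a\Phi(s)\|,\label{eq:mom}\\
\big\|W_m^a\big(B_2+(1-\vt)B_0\big)\Phi\big\|_{L^2(J)}&\lesssim\big(mN^{-1/2}+\eps\big)\|W_m^{a+1}\Phi(s)\|,\label{eq:Bogsm}\\
\langle\Phi(t),\bK\Phi(t)\rangle&\lesssim\langle\Phi(s),(\bK+LW)\Phi(s)\rangle .\label{eq:kin}
\end{align}
The bound \eqref{eq:mom} needs only the hypotheses of Lemma \ref{lem:Hartree}.
\end{lemma}

\begin{proof}
\textit{Step 1: modified annihilation operators.} By Lemma \ref{lem:Hartree}, $h+\Delta$, $\partial_th$ and $K_2$ are uniformly bounded operators on $\gH$. The function $K_2-\wK_2$ and its time derivative are uniformly bounded in $L^2(\R^4)$. For a constant $\nu\ge1$ put
$$k=-(\nu-\Delta_x-\Delta_y)^{-1}\wK_2,\qquad c_x=a_x-(ka^*)_x,\qquad (ka^*)_x=\int k(x,y)a_y^*\dd y .$$
The resolvent has a positive kernel, so $|k(x,y)|\lesssim((\nu-2\Delta)^{-1}|w_N|)(x-y)$. Hence $\sup_x\|k(x,\cdot)\|_2\lesssim1$. We also view $\wK_2$ as the superposition of $\delta(r-r')u_{r'}(X)$ with weight $\vt w_N(r')$. Minkowski's inequality then gives
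$$\|k\|_2+\|\partial_tk\|_2\lesssim\|(\nu+2p^2)^{-1}\|_{L^2(\dd p)}\lesssim\nu^{-1/2}.$$
The commutation relations give
\begin{equation}\label{eq:c}
i\partial_tc_x+[c_x,\bH]=-\Delta_xc_x+d_x,\qquad d_x=(h_1a)_x+(k_1a^*)_x,
\end{equation}
where
$$h_1=h+\Delta+k\overline{K_2},\qquad k_1=K_2-\wK_2-\nu k-i\partial_tk+k\,\overline{(h+\Delta)} .$$
Thus $h_1$ is uniformly bounded, and $k_1$ is uniformly bounded in the Hilbert--Schmidt norm. Consequently $c$ and $d$ are $O(W^{1/2})$ as maps from $\cF$ to $L^2(\R^2_x;\cF)$.

\textit{Step 2: moments.} Suppose that \eqref{eq:mom} holds for $m=1$ and some $a\ge0$, as it does for $a=0$. By \eqref{eq:c}, the function $\psi(t,x)=\bU(s,t)c_x\Phi(t)$ solves $(i\partial_t+\Delta_x)\psi=\bU(s,t)d_x\Phi(t)$. Hence
$$\|W^ac\,\Phi(t)\|\lesssim\|W^a\psi(t)\|\lesssim\|W^{a+1/2}\Phi(s)\|+\Big|\int_s^t\|W^{a+1/2}\Phi(t')\|\dd t'\Big| .$$
On the other hand, writing $a_x=c_x+(ka^*)_x$,
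$$\|W^{a+1/2}\Phi\|\lesssim\|\Phi\|+\|W^ac\,\Phi\|+\|k\|_2\|W^{a+1/2}\Phi\| .$$
For $\nu$ large, depending on $a$, the last term can be absorbed. Gronwall's lemma gives \eqref{eq:mom} for $a+1/2$. Interpolation gives all $a\ge0$. General $m$ follows because $W_m^a$ is comparable to $1+m^{-a}W^a$, and $a<0$ follows by duality.

\textit{Step 3: smoothing.} Take $\nu=1$. The function $\psi(t,x,y)=\bU(s,t)c_xc_y\Phi(t)$ solves
$$(i\partial_t+\Delta_x+\Delta_y)\psi=\bU(s,t)(d_xc_y+c_xd_y)\Phi(t).$$
By Duhamel's formula, \eqref{eq:Kato} and \eqref{eq:mom},
$$\|W_m^avc_xc_y\Phi\|_{L^2(J)}\lesssim mN^{-1/2}\|W_m^{a+1}\Phi(s)\| .$$
Next,
$$a_xa_y=c_xc_y+k(x,y)+(ka^*)_xa_y+(ka^*)_ya_x-(ka^*)_x(ka^*)_y .$$
After multiplication by $v$, the last three terms are $O(WN^{-1/2})$, because $\sup_x\|k(x,\cdot)\|_2\lesssim1$. Finally, with $z=-1+\frac12\Delta_X$,
$$vk/\sqrt2+(1-\vt)B_0=A(z)\sigma B_0 .$$
This has norm $\lesssim\eps$ by Lemma \ref{lem:2body}, where in regime (II) we take $\phi(r)=u_r\in L^2(\R^2_X)$. This proves \eqref{eq:Bogsm}.

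\textit{Step 4: kinetic energy.} We follow the energy argument of \cite{NN}; compare also \cite{Rei}. The bound $\|D(-2+\frac12\Delta_X)\|\lesssim\lambda L$ gives $\|(2-\Delta_x-\Delta_y)^{-1/2}K_2\|_2^2\lesssim L$, and the same holds for $\partial_tK_2$. By the Cauchy--Schwarz inequality, both $\mathbb T=\bH-\bK$ and $\mathbb T=\partial_t\bH$ satisfy
\begin{equation}\label{eq:form}
|\langle\Theta,\mathbb T\Theta'\rangle|\lesssim\sqrt L\Big(\|(\bK+W)^{1/2}\Theta\|\|W^{1/2}\Theta'\|+\|W^{1/2}\Theta\|\|(\bK+W)^{1/2}\Theta'\|\Big).
\end{equation}
In particular, $\pm\mathbb T\le\frac12\bK+CLW$. Now \eqref{eq:kin} follows from $\frac{\rm d}{{\rm d}t}\langle\Phi,\bH\Phi\rangle=\langle\Phi,(\partial_t\bH)\Phi\rangle$, from \eqref{eq:mom} and from Gronwall's lemma.
\end{proof}

\section{Bogoliubov's approximation}\label{sec:gen}

Let $\Pi=\Pi(t)$ be the projection onto $\cF_+(t)$. Let $U_N(t):\gH^N\to\1^{\le N}\cF_+(t)$ be the unitary map of \cite{LNSS}, which sends $\sum_nu^{\otimes(N-n)}\otimes_s\psi_n$ to $(\psi_n)_{n=0}^N$. Its definition gives
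\begin{equation}\label{eq:subst}
U_{N-1}a_xU_N^*=a_x+u(x)\sqrt{N-\cN}.
\end{equation}
If $S(t)$ is the propagator of $h_0(t)$, then $U_N(t)=\Gamma(S(t))U_N(0)\Gamma(S(t))^*$, where $\Gamma(S)=\bigoplus_nS^{\otimes n}$. So for every solution $\Psi(t)$ of \eqref{eq:Schr}, the vector $U_N(t)\Psi(t)$ evolves with the generator
$$\cG_N=\dG(h_0)+U_N\big(H_N-\dG(h_0)\big)U_N^* .$$
Applying \eqref{eq:subst} twice, we see that the interaction part of $U_NH_NU_N^*$ is $\Pi B^*\sigma B\Pi$, where
$$B=B_2+f_1B_1+f_0B_0,\qquad f_1=\sqrt{\lambda(N-1-\cN)},\qquad f_0=\lambda\sqrt{(N-\cN)(N-\cN-1)} .$$
We only need the sectors $\cN\le N/2$. There $f_1=1+O(W/N)$ and $f_0=1+\lambda(\frac12-\cN)+O(N^{-2})$. Hence
$$E:=B-B_0-B_1-B_2=O(WN^{-1/2}).$$
We put $\wB=B-\vt B_0$.

\begin{lemma}\label{lem:gen}
On $\1^{\le N/2}\cF_+(t)$ we have $\cG_N=\bH+\theta'+\cE$, where
\begin{equation}\label{eq:E}
\cE=\Pi\Big(\wB^*\sigma\wB-\vt B_1^*\sigma B_1+O(W^{3/2}N^{-1/2})\Big)\Pi .
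\end{equation}
Moreover, if the spectators of $\rho$ lie in $\cF_+(t)$, then
\begin{equation}\label{eq:proj}
(1-\Pi)B_2^*\rho=O(WN^{-1/2})\rho .
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=(w_N*|u|^2)u$. The definitions give
\begin{gather*}
B_0^*\sigma B_0=\tfrac12(N-1)I,\qquad B_1^*\sigma B_0=\sqrt{N-1}\,a^*(\phi),\\
\vt B_1^*\sigma B_1=\dG(\vt w_N*|u|^2+\wK_1),\qquad\vt B_2^*\sigma B_0=\tfrac12\iint\wK_2\,a_x^*a_y^* .
\end{gather*}
In particular, $\theta'=\vt(1-\vt)B_0^*\sigma B_0$. In the next formulas we omit the projections $\Pi$ on both sides, and $\approx$ means equality up to $O(W^{3/2}N^{-1/2})$. By \eqref{eq:subst},
$$U_N\dG(w_N*|u|^2)U_N^*=I(N-\cN)+\big(a^*(\phi)\sqrt{N-\cN}+\hc\big)+\dG(w_N*|u|^2).$$
Since $\mu=\vt I/2$, it follows that
$$\cG_N-\bH\approx B^*\sigma B-\vt\Big[\tfrac12I(N-2\cN)+\big((B_1+B_2)^*\sigma B_0+\hc\big)+B_1^*\sigma B_1\Big].$$
The expansions of $f_0$ and $f_1$ give $E^*\sigma B_0+\hc\approx I(\frac12-\cN)$. So the bracket is
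$$\approx B^*\sigma B_0+B_0^*\sigma B-B_0^*\sigma B_0+B_1^*\sigma B_1 .$$
Completing the square gives \eqref{eq:E}.

For \eqref{eq:proj}, note that $1-\Pi$ replaces $v\rho$ by $(1-Q\otimes Q)v\rho$. By the Cauchy--Schwarz inequality, this function has norm at most $2\|u\|_\infty\|v\|_2\|\rho\|$.
\end{proof}

\section{Many-body dynamics}\label{sec:apriori}

We now estimate an \emph{arbitrary} solution of \eqref{eq:Schr} on the sectors with few excitations. Put $M=\lfloor N^{2/5}\rfloor$. Fix a smooth function $0\le\chi\le1$, supported in the interior of $J$, with $\chi=1$ on $[0,T]$. Let $\Psi(t)$ be any normalized solution, and put
$$\Xi=\chi U_N\Psi,\qquad\xi=\sigma B\Xi,\qquad\varrho=\sigma\wB\Xi=\xi-\vt\sigma B_0\Xi,\qquad Z=\wB\Xi-\vt B_1\Xi .$$
To keep track of sums over sectors we use the envelope
$$e_j=\sum_l2^{-|j-l|}\|(U_N\Psi)_l\|_{L^2(J)} .$$
It satisfies $\|\Xi_j\|\le e_j$, $0<e_{j\pm1}\le2e_j$ and $\sum_je_j^2\lesssim1$.

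\begin{proposition}\label{prop}
There is a constant $C_0\ge1$ with the following property. Put $n=j+2$, $\kappa_j=C_0n^2$ and $A_j=A(\cD+i\kappa_j)$. Uniformly in $\Psi$,
\begin{align}
\|\xi_j\|&\lesssim\sqrt N\,e_j&&(j\le3M),\label{eq:crude}\\
\|\varrho_j\|&\lesssim(n^{1/2}+\eps n^2)e_j&&(j\le M),\label{eq:rho}\\
\|Z_j-A_j\varrho_j\|&\lesssim\eps n^2e_j&&(j\le M).\label{eq:Z}
\end{align}
\end{proposition}

\begin{proof}
Throughout, $n=j+2$. Components with a negative index are zero.

\textit{Step 1: the equation.} On $\cF_+(t)$ we have $\bH=\bK+\vt\Pi(B_2^*\sigma B_0+\hc)+O(W)$. We insert this and $\wB=B_2+(1-\vt)B_0+B_1+E$ in Lemma \ref{lem:gen}. The terms starting with $B_2^*$ add up to $\Pi B_2^*\xi$. The terms starting with $B_0^*$, including $\theta'\Xi$, add up to
$$B_0^*\sigma\big[\vt B_2+\vt(1-\vt)B_0+(1-\vt)\wB\big]\Xi=B_0^*\sigma Z-\vt B_0^*\sigma E\Xi ,$$
and $B_0^*\sigma E=O(W)$. Hence, on the sectors considered,
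\begin{equation}\label{eq:Xi}
\begin{gathered}
\cS\Xi=B_2^*\xi+F,\\
F=B_0^*\sigma Z+\Pi(B_1+E)^*\varrho-(1-\Pi)B_2^*\xi+O(W)\Xi+i\chi'U_N\Psi .
\end{gathered}
\end{equation}
By \eqref{eq:proj}, for $l\le5M$,
\begin{equation}\label{eq:F}
\|F_l-B_0^*\sigma Z_l\|\lesssim(l+1)^{1/2}\big(\|\varrho_{l-1}\|+\|\varrho_l\|\big)+\frac{l}{\sqrt N}\|\xi_{l-2}\|+(l+1)e_l .
\end{equation}
For any $\kappa\ge1$, equation \eqref{eq:Xi} is equivalent to
\begin{equation}\label{eq:rep}
\Xi_l=(\cS+i\kappa)^{-1}\big(i\kappa\Xi_l+F_l+B_2^*\xi_{l-2}\big).
\end{equation}
We take $l=n$, apply $B_2$, and use \eqref{eq:off} and $\sigma\xi=B\Xi$. With $D=D(\cD+i\kappa)$ we obtain
\begin{equation}\label{eq:charge}
\begin{gathered}
(\sigma-D)\xi_j=B_0\Xi_j+B_1\Xi_{j+1}+y_j,\\
y_j=(E\Xi)_j+D_{\rm off}\xi_j+B_2(\cS+i\kappa)^{-1}(i\kappa\Xi_n+F_n).
\end{gathered}
\end{equation}

\textit{Step 2: proof of \eqref{eq:crude}.} Put $S_j=1+\max_{l\le j}\|\xi_l\|/(\sqrt Ne_l)$, and let $j\le4M$. Since $\|\varrho_l\|+\|Z_l\|\lesssim\|\xi_l\|+\sqrt Ne_l$, the bound \eqref{eq:F} gives $\|F_n\|\lesssim NS_{j+2}e_j$. The operator $(\sigma-D)^{-1}$ is bounded, and $\|D_{\rm off}\|\lesssim M^2/N\to0$. So \eqref{eq:charge} and \eqref{eq:Kato2} give
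$$\|\xi_j\|\lesssim\sqrt Ne_j+\frac n{\sqrt N}\big(\kappa^{1/2}+\kappa^{-1/2}NS_{j+2}\big)e_j .$$
We choose $\kappa=NS_{j+2}$ and use $n\le\sqrt N$. The result is
$$S_j\le CS_{j+2}^{1/2}\qquad(j\le4M).$$
The trivial bound on $B_2$ gives $S_{4M}\lesssim R$. Iterating $\lfloor M/2\rfloor$ times, we find
$$S_{3M}\le C^2(CR)^{2^{-\lfloor M/2\rfloor}}\lesssim1,$$
since $\log R\lesssim N$. This proves \eqref{eq:crude}, and also $\|F_l\|\lesssim Ne_l$ for $l\le3M$.

\textit{Step 3: the cancellation.} From now on $y_j$ is defined with $\kappa=\kappa_j$. Until $C_0$ is chosen, implicit constants do not depend on it. The first line of \eqref{eq:charge} implies the identities
\begin{equation}\label{eq:ids}
Z_j=A_j\xi_j+\vt y_j,\qquad(\sigma-D)\varrho_j=B_1\Xi_{j+1}+y_j+A_j\sigma B_0\Xi_j .
\end{equation}
Together with \eqref{eq:crude}, it also gives $\|y_j\|\lesssim\sqrt Ne_j$ for $j\le3M$.

We claim that $\|A_j\sigma B_0\Xi_j\|\lesssim e_j$ for $j\le3M$. In regime (I) this is immediate from Lemma \ref{lem:B0}. In regime (II), we use \eqref{eq:rep} with $\kappa=N$, \eqref{eq:Kato2} with $a=3/4$, and Step 2. They give $\|\omega_N\Xi_j\|\lesssim N^{1/4}e_j$. Since $\kappa_j\le N$, Lemma \ref{lem:B0} again proves the claim. Thus
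\begin{equation}\label{eq:rho0}
\|\varrho_j\|\lesssim n^{1/2}e_j+\|y_j\|\qquad(j\le3M).
\end{equation}
For $l\le3M$, we split $F_l=F_l'+F_l''$ with $F_l''=B_0^*\sigma A_l\xi_l$. Then \eqref{eq:F}, \eqref{eq:ids} and \eqref{eq:rho0} bound $F'_l$, and the adjoint of Lemma \ref{lem:B0} bounds $F''_l$:
\begin{equation}\label{eq:F12}
\|F_l'\|\lesssim\sqrt N\big(\|y_{l-1}\|+\|y_l\|\big)+(l+1)e_l,\qquad\|\omega_{\kappa_l}^{-1}F_l''\|\lesssim\eps\sqrt Ne_l .
\end{equation}
We insert this in the formula for $y_j$, using \eqref{eq:Kato2} and $\kappa_j\le\kappa_{j+2}\le4\kappa_j$. For $j\le2M$,
\begin{align*}
\|y_j\|&\lesssim\frac{n^2}{\sqrt N}e_j+\frac n{\sqrt N}\Big(\kappa_j^{1/2}e_j+\kappa_j^{-1/2}\|F_n'\|+\kappa_j^{-1/4}\eps\sqrt Ne_j\Big)\\
&\lesssim C_0^{1/2}\eps n^2e_j+C_0^{-1/2}\big(\|y_{j+1}\|+\|y_{j+2}\|\big).
\end{align*}
Put $S'_j=\|y_j\|/(\eps n^2e_j)$. We now fix $C_0$ so large that
$$S_j'\le C+\tfrac12\max(S'_{j+1},S'_{j+2})\qquad(j\le2M).$$
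Since $S_j'\lesssim N$ for $j\le3M$, iteration gives
\begin{equation}\label{eq:y}
\|y_j\|\lesssim\eps n^2e_j\qquad(j\le M).
\end{equation}
With \eqref{eq:rho0} this proves \eqref{eq:rho}.

\textit{Step 4: proof of \eqref{eq:Z}.} By \eqref{eq:ids},
$$Z_j-A_j\varrho_j=\vt A_j\sigma B_0\Xi_j+\vt y_j .$$
By Lemma \ref{lem:B0} and \eqref{eq:y}, it suffices to show that $\|\omega_{\kappa_j}\Xi_j\|\lesssim n^{1/2}e_j$. This is trivial in regime (I). In regime (II), \eqref{eq:F12} and \eqref{eq:y} give $\|F_j'\|\lesssim n^2e_j$. Then \eqref{eq:rep} with $\kappa=\kappa_j$ gives
$$\|\omega_\kappa\Xi_j\|\lesssim\big(\kappa^{1/4}+\kappa^{-3/4}n^2+\kappa^{-1/2}+n\kappa^{-1/4}\big)e_j\lesssim n^{1/2}e_j.\qedhere$$
\end{proof}

\section{Proof of \eqref{eq:1a} and of Theorem \ref{thm:2}}\label{sec:main}

We argue by duality. Suppose that $\Phi(0)=\1^{\le M}\Phi(0)$, and let $\Phi_{\rm app}(t)\in\cF_+(t)$ be a trial evolution with $\Phi_{\rm app}(0)=\Phi(0)$. Let $\Psi$ and $\Xi$ be as in Section \ref{sec:apriori}. The scalar product $\langle\Psi(t),\Psi_N(t)\rangle$ is constant in time. So Lemma \ref{lem:gen} gives, for $t\in[0,T]$,
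\begin{equation}\label{eq:dual}
\big\langle\Psi(t),\Psi_N(t)-e^{-i\theta}U_N^*\1^{\le M}\Phi_{\rm app}(t)\big\rangle=i\int_0^te^{-i\theta}\langle\Xi,\mathcal R\rangle\dd s,
\end{equation}
where
$$\mathcal R=\1^{\le M}(i\partial_t-\bH)\Phi_{\rm app}-\cE\1^{\le M}\Phi_{\rm app}-[\bH,\1^{\le M}]\Phi_{\rm app}.$$
Since $\Psi(t)$ is an arbitrary unit vector, a uniform bound on the right side is a bound in norm.

We record a rough estimate. Let $\Theta(t)\in\1^{\le M+2}\cF_+(t)$, and let $\mathbb T$ be $\cE$ or $\bH-\bK$. Then \eqref{eq:crude} implies
\begin{equation}\label{eq:rough}
\int_0^T|\langle\Xi,\mathbb T\Theta\rangle|\dd s\lesssim N\big(\|\Theta\|_{L^2(0,T)}+\|B_2\Theta\|_{L^2(0,T)}\big).
\end{equation}
The same holds with $\Xi$ replaced by $\1^{\le M}\Xi$ or $\1^{>M}\Xi$.

\begin{proof}[Proof of \eqref{eq:1a} and \eqref{eq:2}]
Put $m=\eps^{-2/5}\le N^{1/5}$. We first assume that $\Phi(0)=\1^{\le m}\Phi(0)$ and $\|\Phi(0)\|\le1$, and we prove that
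\begin{equation}\label{eq:goal}
\|\Psi_N(t)-\Psi_N^\vt(t)\|\lesssim\eps\|W^{5/2}\Phi(0)\|+N^{-1}.
\end{equation}

\textit{Step 1: reduction.} Take $\Phi_{\rm app}=\Phi$. Since $m/M\lesssim N^{-1/5}$, the bounds \eqref{eq:mom} and \eqref{eq:Bogsm} with large $a$ show that $\1^{>M-2}\Phi$ and $B_2\1^{>M-2}\Phi$ are smaller than any power of $N$. The commutator in $\mathcal R$ involves only the sectors $M-1,\dots,M+2$, so it is negligible by \eqref{eq:rough}.

It remains to bound the space-time scalar product $\langle\Xi,\cE\Theta\rangle$, where $\Theta=\1_{[0,t]}e^{-i\theta}\1^{\le M}\Phi$. Put
$$\zeta=(\wB-B_1)\Theta=\big(B_2+(1-\vt)B_0+E\big)\Theta .$$
By \eqref{eq:E},
\begin{equation}\label{eq:three}
\langle\Xi,\cE\Theta\rangle=\langle\varrho,\zeta\rangle+\langle Z,\sigma B_1\Theta\rangle+\big\langle\Xi,O(W^{3/2}N^{-1/2})\Theta\big\rangle .
\end{equation}
The last term obeys \eqref{eq:goal} by \eqref{eq:mom}. Lemma \ref{lem:Bog}, applied with the weight $W$, gives $\|W^a\zeta\|\lesssim\eps\|W^{a+1}\Phi(0)\|+N^{-10}$ for $0\le a\le2$. By \eqref{eq:rho} and the Cauchy--Schwarz inequality in $j$,
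$$|\langle\varrho,\zeta\rangle|\lesssim\eps\|W^{3/2}\Phi(0)\|+\eps^2\|W^3\Phi(0)\|+N^{-10}.$$
This obeys \eqref{eq:goal}, because $\eps m^{1/2}\le1$.

\textit{Step 2: the middle term.} We claim that, for $j\le M$ and $n=j+2$,
\begin{equation}\label{eq:B1}
\|A_j^*\sigma B_1\Theta_{j+1}\|\lesssim\eps n^{1/2}\|\Theta_{j+1}\|+N^{-10}.
\end{equation}
In regime (I) this follows from $\|A_j\|\lesssim\lambda L$.

In regime (II), \eqref{eq:kin} bounds $\|(\bK+W)^{1/2}\Phi(s)\|$ by a power of $N$, uniformly in $s$. Let $\Omega'$ be a large power of $N$, and put $\Theta^\flat=\chi^\flat\,\1(\bK\le\Omega')\Theta_{j+1}$. Here $0\le\chi^\flat\le\1_{[0,t]}$ has Lipschitz constant at most $\Omega'$, and equals one on $[0,t]$ except on a set of measure at most $2/\Omega'$. Then $\|\Theta_{j+1}-\Theta^\flat\|\le N^{-11}$. By \eqref{eq:Bog} and \eqref{eq:form}, the norms $\|\bK\Theta^\flat\|$ and $\|\partial_t\Theta^\flat\|$ are bounded by a power of $N$.

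We have $B_1\Theta^\flat=\sqrt{(N-1)/2}\,v\phi$, where
$$\phi(r)=\big(u(X+r/2)a_{X-r/2}+u(X-r/2)a_{X+r/2}\big)\Theta^\flat\in L^2(\R_t\times\R^2_X;\gH^j).$$
Put $\alpha=Cn^{1/2}\|\Theta_{j+1}\|+N^{-10}$. By Lemma \ref{lem:Hartree} there is a power $\Omega$ of $N$ such that, with $z=\cD-i\kappa_j$ and for all $r$,
$$2\|\phi(r)\|\le\alpha,\qquad\|\nabla_r\phi(r)\|+\|z\phi(r)\|\le\Omega\alpha .$$
Since $\log(2+|z|)\le\log(2+\Omega)+|z|/\Omega$, the bound \eqref{eq:cancel} gives $\|A_j^*\sigma B_1\Theta^\flat\|\lesssim\alpha N^{-1}\log N$. This proves \eqref{eq:B1}.

Now \eqref{eq:rho}, \eqref{eq:Z} and \eqref{eq:B1} give
\begin{align*}
|\langle Z,\sigma B_1\Theta\rangle|&\le\sum_{j\le M}\Big(\|Z_j-A_j\varrho_j\|\,\|B_1\Theta_{j+1}\|+\|\varrho_j\|\,\|A_j^*\sigma B_1\Theta_{j+1}\|\Big)\\
&\lesssim\eps\sum_{j\le M}(j+2)^{5/2}e_j\|\Theta_{j+1}\|+N^{-1}\lesssim\eps\|W^{5/2}\Phi(0)\|+N^{-1}.
\end{align*}
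This completes the proof of \eqref{eq:goal}.

\textit{Step 3: general data.} Both $\Psi_N(t)$ and $\Psi_N^\vt(t)$ are linear contractions of $\Phi(0)$. We apply \eqref{eq:goal} to $\1^{\le m}\Phi(0)$, whose kinetic energy is at most that of $\Phi(0)$. We also use $\|\1^{>m}\Phi(0)\|\le m^{-s}\|W^s\Phi(0)\|$. The total error is
$$\lesssim(\eps m^{5/2-s}+m^{-s})\|W^s\Phi(0)\|+N^{-1}\lesssim\eps^{2s/5}\|W^s\Phi(0)\|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq:mom}, $\langle\Phi(t),\cN\Phi(t)\rangle\lesssim1$. Hence the density matrix of $\Psi_N^{\vt_N}(t)$ has trace at most one, and its expectation in $u(t)$ is $1-O(N^{-1})$. So it approaches $|u(t)\rangle\langle u(t)|$ in trace norm. The claim follows from \eqref{eq:2} with $s=1/2$ and from Lemma \ref{lem:Hartree}.
\end{proof}

\section{Proof of \eqref{eq:1b}}\label{sec:rate}

We work in regime (I) and construct a better trial evolution. Let $1\le m\le N^{1/3}$, and put $\eta=(m+L)/\sqrt N\lesssim1$. In this section, time norms are taken over $[0,T]$ unless stated otherwise. For $a\ge0$ put
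$$\tn{\Theta}_a=\sup_t\|W_m^a\Theta(t)\|+\eta^{-1}\|W_m^aB_2\Theta\| .$$

\begin{lemma}\label{lem:inhom}
If $(i\partial_t-\bH)\Theta=B_2^*\rho+f$, then
$$\tn{\Theta}_a\lesssim\|W_m^{a+1}\Theta(0)\|+\|W_m^{a+1}f\|+\eta\log N\,\|W_m^{a+3}\rho\| .$$
\end{lemma}

\begin{proof}
The contributions of $\Theta(0)$ and $f$ are bounded by Lemma \ref{lem:Bog} and Minkowski's inequality, so we assume that both vanish. By density we may assume that $\rho$ has a bounded number of spectators. The adjoint of \eqref{eq:Bogsm}, with exponent $-a-1$, gives
\begin{equation}\label{eq:adj}
\Big\|W_m^a\int_{J'}\bU(t,s)B_2^*\rho(s)\dd s\Big\|\lesssim\eta\|W_m^{a+1}\rho\|_{L^2(J')}
\end{equation}
for all $t\in J$ and all intervals $J'\subset[0,T]$. This bounds the first part of $\tn{\Theta}_a$.

For the second part, we bisect $[0,T]$ repeatedly until the intervals have length of order $1/N$. The set $\{s<t\}$ splits into $O(\log N)$ generations of rectangles and a family of small triangles along the diagonal. Each rectangle is the product of the two halves of a dyadic interval. By \eqref{eq:Bogsm} and \eqref{eq:adj}, each generation contributes at most $C\eta^2\|W_m^{a+2}\rho\|$ to $\|W_m^aB_2\Theta\|$.

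For the triangles, we may suppose that $\rho$ is supported in one interval $J'$ of the last generation, and we must estimate $B_2\Theta$ on $J'$. Let $J''\subset J$ be the union of $J'$ and the next interval of the same length. Let $\Theta'$ be $\Theta$ times a cutoff that equals one on $J'$, vanishes after $J''$, and has slope $\lesssim N$. Then, on all of $\R$,
$$\cS\Theta'=B_2^*(\rho+\sigma B_0\Theta')+B_0^*\sigma B_2\Theta'+O(W+N)\1_{J''}\Theta .$$
On the sector $n=j+2$ we invert $\cS+i\kappa$, with $\kappa=C_1n^2+N$. By Lemmas \ref{lem:2body} and \ref{lem:smooth},
$$\|B_2\Theta'_n\|\le C\frac{L+n^2}N\|\rho_j\|+\frac C{\sqrt{C_1}}\|B_2\Theta'_{n+2}\|+C'\Big(\frac{L+n^2}{\sqrt N}+n\Big)\sum_{|l-n|\le2}\|\Theta_l\|_{L^2(J'')},$$
where $C$ does not depend on $C_1$. We multiply by $(1+j/m)^a$ and take the $\ell^2$ norm in $j$. For large $C_1$, the middle term is absorbed on the left. By \eqref{eq:adj},
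$$\|W_m^{a+2}\Theta\|_{L^2(J'')}\lesssim N^{-1/2}\eta\|W_m^{a+3}\rho\|.$$
Since $(L+m^2)/N\lesssim\eta^2$ and $(L+m^2)/\sqrt N+m\lesssim\eta\sqrt N$, we obtain $\|W_m^aB_2\Theta'\|\lesssim\eta^2\|W_m^{a+3}\rho\|$. Summing the squares over the intervals $J'$ completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:1b}]
Put $m_*=N^{-\delta}\min(N^{1/3},N/L^2)$. We may assume that $m_*\ge1$, since otherwise the claim is trivial. For $1\le m\le m_*$,
$$\eta_m:=\sqrt m\,\eta\log N\lesssim(m/m_*)^{1/2}N^{-\delta/2}\log N .$$

\textit{Step 1: data with at most $m$ excitations.} Suppose that $\Phi(0)=\1^{\le m}\Phi(0)$ and $\|\Phi(0)\|\le1$. Put $\Phi^{(0)}=\Phi$, and define recursively
$$(i\partial_t-\bH)\Phi^{(l+1)}=\cE\1^{\le M}\Phi^{(l)},\qquad\Phi^{(l+1)}(0)=0 .$$
All these vectors lie in $\cF_+(t)$. For $\Theta(t)\in\1^{\le M}\cF_+(t)$, Lemma \ref{lem:gen} gives $\cE\Theta=B_2^*\rho+f$, where
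\begin{align*}
\rho&=\sigma(B_2+B_1+E)\Theta,\\
f&=\Pi(B_1+E)^*\sigma B_2\Theta+O(W^{3/2}N^{-1/2})\Theta+O(WN^{-1/2})\rho .
\end{align*}
Hence $\|W_m^a\rho\|\lesssim\sqrt m\,\tn{\Theta}_{a+1}$ and $\|W_m^af\|\lesssim\sqrt m\,\eta\,\tn{\Theta}_{a+2}$. By Lemma \ref{lem:inhom} and induction, for all fixed $l$ and $a$,
\begin{equation}\label{eq:iter}
\tn{\Phi^{(l)}}_a\lesssim\eta_m^l\|\Phi(0)\| .
\end{equation}
We apply \eqref{eq:dual} to $\Phi_{\rm app}=\sum_{l\le l_0}\Phi^{(l)}$. The remainder is
$$\mathcal R=-\cE\1^{\le M}\Phi^{(l_0)}-\1^{>M}\cE\1^{\le M}\big(\Phi_{\rm app}-\Phi^{(l_0)}\big)-[\bH,\1^{\le M}]\Phi_{\rm app}.$$
By \eqref{eq:rough} and \eqref{eq:iter}, the first term contributes at most $N^{-2}$ if $l_0$ is large, depending only on $\delta$. The other two terms involve only the sectors above $M-2$. They are smaller than any power of $N$, by \eqref{eq:rough} and \eqref{eq:iter} with large $a$, because $m/M\lesssim N^{-1/15}$. The same holds for $\1^{>M}\Phi$. Therefore
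$$\|\Psi_N(t)-\Psi_N^1(t)\|\lesssim\sum_{l=1}^{l_0}\|\Phi^{(l)}(t)\|+N^{-2}\lesssim\eta_m\|\Phi(0)\|+N^{-2}.$$

\textit{Step 2: general data.} We split $\Phi(0)$ into the pieces $\1(m/2<W\le m)\Phi(0)$, for dyadic $1\le m\le m_*$, and a remainder. The piece with index $m$ has norm $\lesssim m^{-1/2}\|W^{1/2}\Phi(0)\|$. The remainder has norm $\lesssim m_*^{-1/2}\|W^{1/2}\Phi(0)\|$. We apply Step 1 to each of the $O(\log N)$ pieces and find
$$\|\Psi_N(t)-\Psi_N^1(t)\|\lesssim m_*^{-1/2}\big(1+N^{-\delta/2}\log^2N\big)\|W^{1/2}\Phi(0)\| .$$
This is \eqref{eq:1b}.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:opt}

Here $\Phi(0)$ is the vacuum. Theorem \ref{thm:2} gives $\|\Psi_N(t)-\Psi_N^{\vt_N}(t)\|\lesssim N^{-1/2}$, and $L\to\infty$. So it suffices to separate the vectors $\psi_1=e^{i\alpha}\Psi_N^1(t)$ and $\psi_2=\Psi_N^{\vt_N}(t)$. Let $u_1$ and $u_2$ be the corresponding Hartree solutions, with the phases generated by $\mu$ removed. Let $p_1$ and $p_2$ be the projections onto them. Note that $|\vt_N-1|\gtrsim L/N$, because $b\ne0$.

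\textit{Step 1: the condensates differ.} Let $\mathfrak n$ be as in the proof of Lemma \ref{lem:Hartree}. For small $t$,
$$u_2(t)-u_1(t)=-i\int_0^te^{i(t-s)\Delta}\big[(\vt_N-1)\mathfrak n(u_2)+\mathfrak n(u_2)-\mathfrak n(u_1)\big](s)\dd s .$$
Gronwall's lemma gives $\|u_2(t)-u_1(t)\|_{H^2}\lesssim t|\vt_N-1|$. Inserting this in the integral, we obtain
$$u_2(t)-u_1(t)=-it(\vt_N-1)\mathfrak n(u_0)+O(t^2|\vt_N-1|)\qquad\text{in }L^2 .$$
As $N\to\infty$, we have $Q(0)\mathfrak n(u_0)\to bQ(0)|u_0|^2u_0$. This limit is not zero. Otherwise the continuous function $|u_0|$ would take at most one nonzero value, which is impossible for a unit vector of $L^2(\R^2)$. Since $1-p_1(t)=Q(0)+O(t)$, we conclude that for small $t>0$ and large $N$,
\begin{equation}\label{eq:sep}
\Tr|p_2-p_1|=2\|(1-p_1)u_2\|\gtrsim tL/N .
\end{equation}

\textit{Step 2: an observable detects the difference.} Let $o={\rm sign}(p_2-p_1)$, and put
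$$\mathcal A=N^{-1/2}\dG(o),\qquad m_i=\sqrt N\,\langle u_i,ou_i\rangle .$$
By \eqref{eq:sep}, $m_2-m_1\gtrsim tL/\sqrt N$. For the map $U_N$ associated with $\psi_i$, formula \eqref{eq:subst} gives
$$U_N(\mathcal A-m_i)U_N^*=N^{-1/2}\big(a^*(f_i)\sqrt{N-\cN}+\hc\big)+O(WN^{-1/2}),\qquad\|f_i\|\le1 .$$
Both Bogoliubov states have bounded moments, by \eqref{eq:mom}. They contain only even numbers of particles, so the first term on the right has expectation zero. Hence
$$\|(\mathcal A-m_i)\psi_i\|\lesssim1,\qquad|\langle\psi_i,(\mathcal A-m_i)\psi_i\rangle|\lesssim N^{-1/2},\qquad\|\psi_i\|\to1 .$$
Consequently,
$$
(m_2-m_1)|\langle\psi_1,\psi_2\rangle|=\big|\langle(\mathcal A-m_1)\psi_1,\psi_2\rangle-\langle\psi_1,(\mathcal A-m_2)\psi_2\rangle\big|\lesssim\|\psi_1-\psi_2\|+N^{-1/2}.
$$
Either $\|\psi_1-\psi_2\|\ge1/4$, or $|\langle\psi_1,\psi_2\rangle|\ge1/2$ and then $\|\psi_1-\psi_2\|\ge(ctL-C)/\sqrt N$. Both bounds are uniform in $\alpha$. Since $L\to\infty$, the theorem follows. \qed

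\end{document}
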